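\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unbounded convex domains with bounded convex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which unbounded convex domains in $\C^n$ are biholomorphic to bounded convex domains. We prove that the directions of the complex half-planes contained in such a domain form a symmetric cone, and that every symmetric cone occurs. Nothing is assumed about the boundary or the automorphism group. In particular, the tube over a convex cone has a bounded convex model if and only if the cone is symmetric. We then settle Zimmer's conjecture that the ball is the only Gromov hyperbolic convex tube with a bounded convex model. It is false in every dimension $n\ge2$: the tube over the epigraph of any nonquadratic function with nearly constant positive Hessian is a counterexample. On the other hand, such a model forces the function to have at most quadratic growth and nondegenerate Hessian, so the conjecture holds for polynomials. The obstructions are obtained by carrying the flatness of boundary faces into the interior, where it constrains the second derivative of the map, and by applying a rigidity result for bilinear maps that respect the faces of a cone.
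\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of biholomorphic maps from unbounded convex domains onto bounded convex domains.

By a \emph{convex model} of a domain $D\subset\C^n$ we mean a convex domain biholomorphic to $D$. A convex domain which contains no complex line is biholomorphic to a bounded domain (Barth \cite{B80}). For $n=1$ the bounded domain can be taken convex, by the Riemann mapping theorem. For $n\geq2$ convexity is much harder to preserve. Suffridge \cite{S70} showed that the convex models of the polydisc are affine images of products. Mok--Tsai \cite{MT92} showed that an irreducible bounded symmetric domain of rank at least $2$ has only one bounded convex model up to affine maps. Frankel \cite{F89} proved that a hyperbolic convex domain covering a compact manifold is symmetric; see Kuai--Liu--Wu \cite{KLW} for bounded convex domains with quotients of finite volume. Kai \cite{K07} proved that a homogeneous Siegel domain is symmetric if its Cayley transform is convex. In all of these results the domain has a large group of automorphisms.

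For general convex domains the question of a bounded convex model was raised by Forn\ae ss--Kim \cite[Problem 14]{FK15} and Pflug--Zwonek \cite[Section 5]{PZ18}. The basic test case is that of the tubes
$$T_C=C+i\R^n,$$
where $C\subset\R^n$ is a convex domain containing no line. Zimmer \cite{Z20} proved that $T_C$ has no bounded convex model if $n\ge2$ and $C$ is bounded with Gromov hyperbolic Hilbert metric. In the other direction, the nonhomogeneous tube over $\{x_1>0,\ x_1x_2>1\}$ has one \cite[Example 18]{PZ18}. In view of this example, Zimmer regards the case of unbounded bases as very difficult. Our first goal is an obstruction that applies to these tubes and, more generally, to every convex domain.

\begin{Def}
Let $D\subset\C^n$ be a convex domain containing no complex line. The \emph{cone of half-planes} of $D$ is
$$K(D)=\{v\in\C^n: D+\zeta v\subset D\text{ whenever }\re\zeta\ge0\}.$$
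\end{Def}

For a tube $T_C$ this is the recession cone of $C$. Recall that an open convex cone is \emph{symmetric} if its linear automorphisms act transitively on it and it is self-dual for some inner product. We call a closed convex cone symmetric if its interior in its real span is so, and we count $\{0\}$ as symmetric.

\begin{Thm}\label{main}
Let $D\subset\C^n$ be a convex domain which has a bounded convex model or, more generally, a convex model containing no real line. Then $K(D)$ is a symmetric cone. Conversely, every symmetric cone of dimension at most $n$ is linearly equivalent to $K(D)$ for some convex domain $D\subset\C^n$ with a bounded convex model.
\end{Thm}

Thus only finitely many cones occur in each dimension.

\begin{Cor}\label{tubes}
If $T_C$ has a bounded convex model, then the recession cone of $C$ is symmetric. If $C$ is itself a cone, then $T_C$ has a bounded convex model if and only if $C$ is symmetric.
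\end{Cor}

For instance, the tube over $\{x_0>(1+x_1^4+x_2^4)^{1/4}\}$ has no bounded convex model. Neither has the tube over any convex domain in $\R^3$ whose recession cone is the cone over a square.

Our second goal concerns tubes for which Theorem~\ref{main} gives no obstruction, because the recession cone is a ray. Zimmer \cite[Conjecture 1.13]{Z20} conjectured the following.

\medskip
\noindent\textbf{Conjecture.} \emph{A convex tube with Gromov hyperbolic Kobayashi distance has a bounded convex model if and only if it is biholomorphic to the unit ball.}
\medskip

By \cite[Theorem 1.9]{Z20}, $T_C$ is Gromov hyperbolic exactly when $C$ is unbounded and its Hilbert metric is Gromov hyperbolic. The projective closure of such a base is strictly convex with $C^1$ boundary (see \cite{KN02}). Hence the base is affinely equivalent to the epigraph of a convex function $F\colon\R^m\to\R$, where $m=n-1$. We write
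$$T_F=\{(z_0,z)\in\C\times\C^m:\re z_0>F(\re z)\}.$$
The conjecture fails in every dimension $n\geq 2$.

\begin{Thm}\label{counter}
Let $m\ge1$ and $F\in C^2(\R^m)$. Suppose that there is a positive definite matrix $Q$ with
$$\tfrac{119}{120}\,Q\le D^2F(x)\le\tfrac{121}{120}\,Q\qquad\text{for all }x\in\R^m.$$
Then $T_F$ is Gromov hyperbolic and has a bounded convex model. It is biholomorphic to the ball only if $F$ is a quadratic polynomial.
\end{Thm}

An explicit counterexample is $F(x)=2|x|^2+\frac1{30}\cos x_1$. The next theorem shows that every counterexample shares two features of these examples.

\begin{Thm}\label{necessary}
Let $F\colon\R^m\to\R$ be a convex function whose epigraph contains no line. Suppose that $T_F$ is Gromov hyperbolic and has a bounded convex model. Then
\begin{enumerate}
\item $F(x)=O(|x|^2)$ as $|x|\to\infty$, and
\item $D^2F$ is positive definite at every point where $F$ has a second order Taylor expansion.
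\end{enumerate}
In particular, if $F$ is a polynomial, then $T_F$ is biholomorphic to the ball.
\end{Thm}

We do not obtain a necessary and sufficient condition for an arbitrary base, and the constants in Theorem~\ref{counter} are not optimal.

The strategy for Theorems~\ref{main} and \ref{necessary} is taken from the work of Kim--Mok--Seo \cite{KMS} on proper maps between bounded symmetric domains, which builds on \cite{MT92} and Tsai \cite{Ts93}. There one slides a subdomain along a disc towards a face of the boundary. Convexity of the target confines the limit to a face, and this constraint is carried back to the interior. The outcome is an induced map that respects incidence among faces, to which a rigidity theorem is applied.

In our situation there are no characteristic subdomains and no moduli spaces, and the relevant faces exist only at infinity. We slide along the half-planes of $D$ instead. The role of the induced map is played by a bilinear map $B$, which is a limit at infinity of the second derivative of the biholomorphism.

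\begin{Def}\label{respect}
Let $K$ be a closed convex cone spanning a real vector space $V$, with $K\cap-K=\{0\}$, and let $K^*\subset V^*$ be the closed dual cone. A symmetric bilinear map $B\colon V\times V\to V$ is \emph{positive} if $B(v,v)\in K$ for all $v\in V$. It \emph{respects faces} if $\xi(B(v,w))=0$ for all $w\in V$ whenever $v\in K$, $\xi\in K^*$ and $\xi(v)=0$.
\end{Def}

We show that the induced maps are positive and respect faces. On a nonsymmetric cone, all such maps have a common null vector. The main technical point, Proposition~\ref{affine}, is that this vanishing at infinity forces exact vanishing at every point of $D$. The reason is that the components of $B$ are total masses of positive measures.

To exploit convexity we apply the Schwarz lemma to midpoints, a device that goes back to Suffridge \cite{S70}. The map used for Theorem~\ref{counter} is a variant of the Roper--Suffridge extension \cite{RS95} of a power function.

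The article is organized as follows. Section~\ref{prelim} collects standard facts. In Section~\ref{means} we study midpoint maps. Section~\ref{rigidity} contains the rigidity result for face respecting bilinear maps. In Section~\ref{induced} we construct the induced bilinear map and return from infinity to the interior. Section~\ref{curvature} adapts the argument to boundary points of small curvature. The theorems are proved in Section~\ref{proofs}, and a Hessian computation is deferred to Section~\ref{appendix}.

\section{Preliminaries}\label{prelim}

\subsection{Convex domains}\label{domains}
Let $D\subset\C^n$ be a convex domain containing no complex line. Let $\Lambda$ be the convex cone of complex linear functionals $\ell$ such that $\re\ell$ is bounded below on $D$. The recession cone of $D$ is
$$\Rec(D)=\{w:D+w\subset D\}=\{w:\re\ell(w)\ge0\text{ for all }\ell\in\Lambda\}.$$
Since $D$ contains no complex line, $\Lambda$ spans $(\C^n)^*$ over $\C$. For $K=K(D)$ we have
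\begin{equation}\label{K}
K=\{v\in\C^n:\ell(v)\in[0,\infty)\text{ for all }\ell\in\Lambda\}.
\end{equation}
Let $V$ be the real span of $K$. Every $\ell\in\Lambda$ is real on $V$, so $V\cap iV=\{0\}$. Likewise $K\cap-K=\{0\}$. By \eqref{K} and the bipolar theorem, the restrictions $\ell|_V$, $\ell\in\Lambda$, form a dense subset of $K^*$. We write $\Omega$ for the interior of $K$ in $V$, and $T_\Omega=\Omega+iV$. Note that $K+iV\subset\Rec(D)$.

\subsection{Convex cones}\label{cones}
Let $K\subset V$ be as in Definition~\ref{respect}, with interior $\Omega$. Let $\mathfrak g$ be the Lie algebra of the group of linear automorphisms of $\Omega$. By Schneider--Vidyasagar \cite{SV70}, an endomorphism $A$ belongs to $\mathfrak g$ if $\xi(Av)=0$ whenever $v\in K$, $\xi\in K^*$ and $\xi(v)=0$.

For $x\in\Omega$ put
$$\Phi(x)=\log\int_{K^*}\exp(-\xi(x))\,d\xi,\qquad\theta_x=-D\Phi(x),\qquad g_x=D^2\Phi(x).$$
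Then $g_x$ is positive definite, $x\mapsto\theta_x$ is a bijection from $\Omega$ onto the interior of $K^*$, and $\Phi(\gamma x)=\Phi(x)-\log|\det\gamma|$ for every automorphism $\gamma$; see \cite[Section I.3]{FK94}. Hence $\theta_x(Ax)=\operatorname{tr}A$ for $A\in\mathfrak g$. Differentiating this identity once and twice in $x$ gives
\begin{gather}
g_x(Ax,a)=\theta_x(Aa),\label{first}\\
g_x(Aa,b)+g_x(a,Ab)=-D^3\Phi(x)(Ax,a,b).\label{second}
\end{gather}

\subsection{Functions with nonnegative real part}
Let $\HH=\{t\in\C:\re t>0\}$. We use four classical consequences of the Herglotz formula (cf. \cite[Chapter 3]{A65}). In each of them $f$ is holomorphic and $\re f\ge0$.
\begin{enumerate}
\item[(H1)] If $f$ is defined on $\{|s|<R\}$, then $|f(s)-f(0)|\le 2\re f(0)\,|s|/(R-|s|)$.
\item[(H2)] If $f$ is defined on $\HH$ and $f(t)/t\to c\ge0$ as $t\to+\infty$, then $\re f(t)\ge c\re t$ on $\HH$.
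\item[(H3)] If $f$ is defined on $\HH$, then $t\re f(t)$ is nondecreasing for $t>0$.
\item[(H4)] If $f$ is defined on $\HH$ and $\sup_{t>0}t|f(t)|<\infty$, then $f(t)=\int_\R d\nu(s)/(t-is)$ for a finite positive measure $\nu$. Consequently $\lim_{t\to+\infty}tf(t)=\nu(\R)$, and this limit is zero only if $f\equiv0$.
\end{enumerate}

\subsection{The Kobayashi distance}\label{kobayashi}
We denote the Kobayashi distance by $d$ and the infinitesimal metric by $\|\cdot\|$. They are normalized so that $d_\HH(s,t)=\frac12|\log(s/t)|$ for $s,t>0$. A convex domain is hyperbolic if and only if it contains no complex line, and then $d$ is a proper geodesic distance \cite{B80}.

Suppose that hyperbolic convex domains $D_j$ converge to a hyperbolic convex domain $D_\infty$ in the local Hausdorff topology. Then $d_{D_j}\to d_{D_\infty}$ locally uniformly \cite[Theorem 4.1]{Z16}. Since balls are connected, for $p\in D_\infty$ and $R>0$ the balls of radius $R$ about $p$ in $D_j$ eventually lie in one compact subset of $D_\infty$. By the Cauchy estimates, the infinitesimal metrics of the $D_j$ are then locally uniformly bounded below.

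For Gromov hyperbolic spaces, including the stability of quasi-geodesics, we refer to \cite[Chapter III.H]{BH99}.

\section{Holomorphic means}\label{means}

Let $\varphi\colon D\to D'$ be a biholomorphism onto a convex domain. Define
$$\mu(p,q)=\varphi^{-1}\Big(\frac{\varphi(p)+\varphi(q)}2\Big),\qquad
\Gamma(z)(v,w)=d\varphi(z)^{-1}\,d^2\varphi(z)(v,w).$$
The map $\mu\colon D\times D\to D$ is holomorphic and symmetric, and $\mu(p,p)=p$. Moreover,
\begin{equation}\label{expansion}
\mu(z+\zeta v,z-\zeta v)=z+\tfrac12\zeta^2\,\Gamma(z)(v,v)+O(\zeta^4).
\end{equation}
Suppose that $z+\zeta v\in D$ for $|\zeta|<r$. The left side of \eqref{expansion} is even in $\zeta$, so it is a holomorphic function of $\zeta^2$ on the disc of radius $r^2$. Therefore
\begin{equation}\label{norm}
\|\Gamma(z)(v,v)\|_z\le 2/r^2.
\end{equation}

We shall apply linear functionals to $\mu$ and to its limits. The resulting functions are of the following kind. Here $K\subset V$ and $\Omega$ are as in Section~\ref{cones}, and linear functionals on $V$ are extended complex linearly.

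\begin{Def}
A \emph{scalar mean} over $\xi\in K^*$ is a symmetric holomorphic function $\sigma$ on $T_\Omega\times T_\Omega$ with $\re\sigma\ge0$ and $\sigma(a,a)=\xi(a)$. We attach to it the quadratic forms
$$G(a)(v,v)=-\frac{d^2}{d\zeta^2}\Big|_{\zeta=0}\sigma(a+\zeta v,a-\zeta v),\qquad a\in T_\Omega.$$
\end{Def}

\begin{Lem}\label{scalar}
Let $\sigma$ be a scalar mean over $\xi$, and let $e\in\Omega$.
\begin{enumerate}
\item $\re G(a)(v,v)\ge0$ for all $a\in T_\Omega$ and $v\in V$.
\item For $v\in V$ the limit $M(v)=\lim_{t\to+\infty}t\,G(te)(v,v)$ exists and lies in $[0,\infty)$. If $M(v)=0$, then $G(te)(v,v)=0$ for all $t\in\HH$.
\item If $v\in K$ and $e-v\in K$, then $M(v)\le4\xi(v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $a\in T_\Omega$, $v\in V$ and $\re a\pm rv\in K$. Then $a+\zeta v\in T_\Omega$ for $|\zeta|<r$. Applying (H1) in the variable $\zeta^2$, we get
\begin{gather}
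|\sigma(a+\zeta v,a-\zeta v)-\xi(a)|\le\frac{2\,\xi(\re a)\,|\zeta|^2}{r^2-|\zeta|^2},\label{bound1}\\
|G(a)(v,v)|\le\frac{4\,\xi(\re a)}{r^2}.\label{bound2}
\end{gather}

(1) Write $a=b+iy$ with $b\in\Omega$ and $y\in V$. For real $\eps$ consider
$$k(t)=\sigma(tb+iy+i\eps v,\ tb+iy-i\eps v),\qquad t\in\HH.$$
For $t>0$ we may use \eqref{bound1} with $r$ proportional to $t$. This shows that $k(t)/t\to\xi(b)$ as $t\to+\infty$. By (H2), $\re k(1)\ge\xi(b)$. Since
$$k(1)=\xi(a)+\tfrac12\eps^2G(a)(v,v)+O(\eps^4),$$
the assertion follows.

(2) By (1) and \eqref{bound2}, the function $t\mapsto G(te)(v,v)$ satisfies the hypotheses of (H4).

(3) Fix $t>0$, and slide the point $te$ in the direction $v$. Since $v$ and $e-v$ lie in $K$, we have $te+\tau v\in T_\Omega$ for $\re\tau>-t$. The function $h(\tau)=G(te+\tau v)(v,v)$ has nonnegative real part on this half-plane. For $\tau>0$ we may take $r=\tau+t$ in \eqref{bound2}. Together with (H3) this gives
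$$t\re h(0)\le(\tau+t)\re h(\tau)\le\frac{4\big(t\xi(e)+\tau\xi(v)\big)}{\tau+t}.$$
Let first $\tau\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Rigidity of face respecting bilinear maps}\label{rigidity}

We keep the notation of Section~\ref{cones}. The computations in this section belong to the Koecher--Vinberg theory of cones. Quadratic vector fields of the same kind appear in the description of the automorphisms of tube domains by Kaup--Matsushima--Ochiai \cite{KMO70} and Rothaus \cite{R79}. We give a full proof of the statement that we need.

\begin{Lem}\label{definite}
Suppose that $B_0$ is positive and respects faces, and that $B_0(v,v)\ne0$ for all $v\neq0$. Then $\Omega$ is symmetric.
\end{Lem}

\begin{proof}
Let $\mathfrak p$ be the space of symmetric bilinear maps $B\colon V\times V\to V$ such that $B(x,\cdot)\in\mathfrak g$ for all $x\in V$. By the criterion in Section~\ref{cones}, $B_0\in\mathfrak p$. For $A\in\mathfrak g$ and $B\in\mathfrak p$ put
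$$(A\cdot B)(x,y)=AB(x,y)-B(Ax,y)-B(x,Ay).$$
Then $(A\cdot B)(x,\cdot)=[A,B(x,\cdot)]-B(Ax,\cdot)$, so $A\cdot B\in\mathfrak p$.

Applying \eqref{first} to $A=B(b,\cdot)$, we obtain
\begin{equation}\label{adjoint}
g_x(B(x,b),a)=\theta_x(B(a,b)),\qquad x\in\Omega,\ B\in\mathfrak p.
\end{equation}
Thus $B(x,\cdot)$ is self-adjoint for $g_x$. For $B=B_0$ it is positive definite, because $\theta_x$ is positive on $K\setminus\{0\}$. It follows that $\mathfrak gx\supset B_0(V,x)=V$ for every $x\in\Omega$. Hence the connected group $\mathcal G$ with Lie algebra $\mathfrak g$ has only open orbits in $\Omega$, and so it is transitive.

Fix $e\in\Omega$ and write $g=g_e$. Define a commutative product on $V$ by
$$2g(a\circ b,c)=-D^3\Phi(e)(a,b,c).$$
Each operator $L_a\colon b\mapsto a\circ b$ is self-adjoint, and \eqref{second} with $A=\mathrm{id}$ shows that $L_e=\mathrm{id}$. Applying \eqref{second} to the self-adjoint operator $B(e,\cdot)$ gives
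\begin{equation}\label{mult}
B(e,\cdot)=L_{B(e,e)},\qquad B\in\mathfrak p.
\end{equation}

Let $W=\{B(e,e):B\in\mathfrak p\}$. We claim that $W=V$. Let $a=B(e,e)$ and $a'=B'(e,e)$ belong to $W$. Then $L_a\in\mathfrak g$, and by \eqref{mult}
$$(L_a\cdot B')(e,e)=a\circ a'-2\,a'\circ a=-a\circ a'.$$
So $W$ is closed under the product. In particular, for $L=B_0(e,\cdot)$ we have $L^ke\in W$ for all $k\ge1$. Since $L$ is invertible, the identity is a polynomial in $L$ without constant term. Hence $e\in W$.

Choose $B_1\in\mathfrak p$ with $B_1(e,e)=e$, so that $B_1(e,\cdot)=\mathrm{id}$. Given $x\in V$, let $A=B_1(x,\cdot)\in\mathfrak g$. Then $Ae=x$ and $(A\cdot B_1)(e,e)=x-2x=-x$. This proves the claim.

By \eqref{mult}, $L_x\in\mathfrak g$ for all $x\in V$. For any $A\in\mathfrak g$, the operator $A-L_{Ae}\in\mathfrak g$ annihilates $e$, so it is skew-adjoint by \eqref{second}. Therefore $\mathfrak g$, and with it $\mathcal G$, is stable under taking adjoints. Identify $V^*$ with $V$ by means of $g$. By \eqref{first} we have $\theta_e=e$, and so $\theta_{\gamma e}=(\gamma^{-1})^*e$ for $\gamma\in\mathcal G$. Hence the interior of $K^*$ is $\mathcal G^*e=\mathcal Ge=\Omega$.
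\end{proof}

\begin{Pro}\label{null}
If $\Omega$ is not symmetric, there is a vector $v_0\in V\setminus\{0\}$ such that $B(v_0,v_0)=0$ for every positive $B$ that respects faces.
\end{Pro}

\begin{proof}
For such a $B$, the set $N(B)=\{v:B(v,v)=0\}$ is the kernel of the semidefinite form $\theta_e\circ B$, where $e\in\Omega$. So it is a subspace. The class of maps in question is closed under addition, and $N(B+B')=N(B)\cap N(B')$. Hence an $N(B)$ of least dimension is contained in all the others. It is nonzero by Lemma~\ref{definite}.
\end{proof}

\section{Induced bilinear map}\label{induced}

Let $D$ be a convex domain containing no complex line, with $K=K(D)\ne\{0\}$. We use the notation of Section~\ref{domains} and fix $e\in\Omega$. Let $\varphi\colon D\to D'$ be a biholomorphism onto a convex domain, and let $\mu$ and $\Gamma$ be as in Section~\ref{means}.

For $z\in D$ put
$$\rho(z)=\sup\{t>0:z-te\in D\},\qquad x(z)=z-\rho(z)e\in\partial D.$$
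The function $\rho$ is positive and concave. It is finite because $-e\notin K$. We have
\begin{equation}\label{slice}
x(z)+T_\Omega\subset D.
\end{equation}
Indeed, if $a\in T_\Omega$ and $\delta>0$ is small, then $x(z)+\delta e\in D$ and $a-\delta e\in K+iV$.

\begin{Lem}\label{limit}
Let $z\in D$ and $x=x(z)$. Let $\ell$ be a complex linear functional with $\re\ell>\re\ell(x)$ on $D$. There is a positive bilinear map $B$ on $V$ which respects faces and has the following property: if $v\in V$ and $B(v,v)=0$, then $\ell(\Gamma(z)(v,v))=0$.
\end{Lem}

\begin{proof}
By \eqref{slice}, for $s>0$ we can define
$$\mu_s(a,b)=s^{-1}\big(\mu(x+sa,x+sb)-x\big),\qquad a,b\in T_\Omega.$$
These maps are symmetric, and $\mu_s(a,a)=a$. For every $\ell'\in\Lambda$ there is a constant $c$ with $\re\ell'(\mu_s)\ge-c/s$. Since $\Lambda$ spans $(\C^n)^*$, the maps $\mu_s$, $s\ge1$, form a normal family. Let $\mu_\infty$ be the limit along some sequence $s_j\to\infty$. For every $\ell'\in\Lambda$, the function $\ell'\circ\mu_\infty$ is a scalar mean over $\ell'|_V$. By \eqref{expansion}, its quadratic forms are $-\ell'\circ\Gamma_\infty$, where
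$$\Gamma_\infty(a)(v,v)=\lim_{j\to\infty}s_j\,\Gamma(x+s_ja)(v,v).$$

By Lemma~\ref{scalar}(2), the limit
$$B(v,v)=-\lim_{t\to+\infty}t\,\Gamma_\infty(te)(v,v)\in\C^n$$
exists for $v\in V$, and $\ell'(B(v,v))\in[0,\infty)$ for all $\ell'\in\Lambda$. By \eqref{K}, $B(v,v)\in K$. Polarizing, we obtain a positive bilinear map $B\colon V\times V\to V$.

Let $v\in K$ with $e-v\in K$. By Lemma~\ref{scalar}(3), the inequality
$$0\le\xi(B(v,v))\le4\xi(v)$$
holds for all $\xi\in\Lambda|_V$, hence by density for all $\xi\in K^*$. Every vector of $K$ has a positive multiple $v$ with $e-v\in K$. So $\xi(B(v,v))=0$ whenever $v\in K$, $\xi\in K^*$ and $\xi(v)=0$. As the form $\xi\circ B$ is semidefinite, this gives $\xi(B(v,\cdot))=0$. Thus $B$ respects faces.

Finally, $\ell$ supports $D$ at $x$. Hence $\ell\circ\mu_1$ is already a scalar mean, without passing to a limit. Its quadratic forms are $G(a)=-\ell\circ\Gamma(x+a)$. Let $M$ be the limit given for this mean by Lemma~\ref{scalar}(2). For every $t>0$ we have
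$$-t\,\ell(\Gamma_\infty(te)(v,v))=\lim_{j\to\infty}ts_j\,G(ts_je)(v,v)=M(v).$$
So $M(v)=\ell(B(v,v))$. If this vanishes, then $G(te)(v,v)=0$ for all $t\in\HH$. Take $t=\rho(z)$.
\end{proof}

\begin{Pro}\label{affine}
Suppose that $K(D)$ is not symmetric, and let $v_0$ be as in Proposition~\ref{null}. Then every biholomorphism $\varphi$ of $D$ onto a convex domain satisfies $d^2\varphi(v_0,v_0)\equiv0$.
\end{Pro}

\begin{proof}
Consider the holomorphic vector field $Y(z)=\Gamma(z)(v_0,v_0)$. Let $z\in D$, and let $x$ and $\ell$ be as in Lemma~\ref{limit}. Then $\ell(Y(z))=0$. Since $z=x+\rho(z)e\in D$, we have $\ell(e)>0$. Since $w-\rho(w)e\in\overline D$ for $w\in D$, we have
$$\rho(w)\le\re\ell(w-x)/\ell(e),$$
with equality at $w=z$.

Let $c(s)$ be a real integral curve of $Y$ or of $iY$. Applying the above at $z=c(s_0)$, we find
$$\rho(c(s))\le\rho(c(s_0))+o(|s-s_0|)\qquad\text{for every }s_0.$$
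The function $\rho\circ c$ is locally Lipschitz, and its derivative vanishes wherever it exists. Hence it is constant.

Choose $\kappa>0$ with $e\pm\kappa v_0\in K$. By \eqref{slice}, $z+\zeta v_0\in D$ for $|\zeta|<\kappa\rho(z)$. So \eqref{norm} gives
$$\|Y(z)\|_z\le2(\kappa\rho(z))^{-2}.$$
Thus every integral curve of $Y$ or of $iY$ has bounded speed for the complete Kobayashi metric, and it exists for all time. The two flows commute, and they define a holomorphic action of $\C$ on $D$. Its orbits are entire curves in a hyperbolic domain, so they are constant. Hence $Y\equiv0$.
\end{proof}

\section{Rigidity at boundary points of small curvature}\label{curvature}

Throughout this section $F\colon\R^m\to\R$ is convex, its epigraph contains no line, and $F\ge F(0)=0$. Let $\varphi\colon T_F\to D'$ be a biholomorphism onto a bounded convex domain, and put $G=-dz_0\circ\Gamma$. We fix $b\in\R^m\setminus\{0\}$, identified with $(0,b)$, and a number $A\in[0,\infty)$ such that
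\begin{equation}\label{A}
F(sb)\le As^2+o(s^2)\qquad(s\to0).
\end{equation}

The first lemma is a quantitative version of the face condition in Definition~\ref{respect}.

\begin{Lem}\label{schwarz}
At every point of $\HH\times i\R^m$ we have
$$\re G(iu+\zeta b,\,iu+\zeta b)\le2A|\zeta|^2\qquad\text{for all }u\in\R^{m+1},\ \zeta\in\C.$$
\end{Lem}

\begin{proof}
Let $w=iu+\zeta b$, $y\in\R^m$ and $\kappa>A|\zeta|^2$. For a small real $\eps$ put $p(t)=(t+\kappa\eps^2,iy)$. By \eqref{A}, $p(t)\pm\eps w\in T_F$ for all $t\in\HH$. Let $k(t)$ be the $z_0$-coordinate of $\mu(p(t)+\eps w,p(t)-\eps w)$. Then $\re k>0$.

Since $F$ is finite, $T_F$ contains Euclidean balls about $p(t)$ whose radii tend to infinity as $t\to+\infty$. As in \eqref{bound1}, (H1) therefore gives $k(t)/t\to1$. By (H2), $\re k(t)\ge\re t$ on $\HH$. On the other hand, \eqref{expansion} gives
$$k(t)=t+\eps^2\big(\kappa-\tfrac12G(t,iy)(w,w)\big)+O(\eps^4).$$
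Let $\eps\to0$ and then $\kappa\to A|\zeta|^2$.
\end{proof}

Translate $D'$ so that $\varphi(1,0)=0$. Let $q$ be the Minkowski gauge of $D'$, and define on $T_F$
$$\lambda=1-q\circ\varphi,\qquad X=-(d\varphi)^{-1}\varphi.$$
The trajectory of $X$ starting at $p$ is $c(s)=\varphi^{-1}(\exp(-s)\varphi(p))$, $s\ge0$. It tends to $(1,0)$, and $\lambda$ increases along it. Differentiating $d\varphi(X)=-\varphi$ gives
\begin{equation}\label{dX}
\partial_wX=-w-\Gamma(w,X).
\end{equation}

\begin{Lem}\label{radial}
There is a constant $c_0$ such that:
\begin{enumerate}
\item $|\log\lambda(p)-\log\lambda(p')|\le2d(p,p')$ for all $p,p'\in T_F$;
\item $\|X\|\le c_0/\lambda$;
\item $d(p,p')\le c_0|\log\lambda(p)-\log\lambda(p')|$ if $p$ and $p'$ lie on one trajectory of $X$.
\end{enumerate}
In particular, the trajectories of $X$, parametrized by $\log\lambda$, are quasi-geodesics with uniform constants.
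\end{Lem}

\begin{proof}
The function $\lambda$ is the infimum of the positive pluriharmonic functions $1-\re\ell\circ\varphi$, where $\ell$ is linear and $\re\ell\le1$ on $D'$. Each of these satisfies (1), hence so does $\lambda$.

Suppose that $D'$ lies between the balls of radii $r_1<r_2$ about $0$. By convexity, $D'$ contains the ball of radius $r_1\lambda(p)$ about $\varphi(p)$. Also $|\varphi(p)|\le r_2\,q(\varphi(p))$. These two facts give (2) and (3) with $c_0=r_2/r_1$.
\end{proof}

For $t>0$, the set $S_t=\{x:F(x)<t,\ F(-x)<t\}$ is a symmetric convex neighborhood of $0$. It is bounded, because the epigraph contains no line. Put $r(t)=\sup\{s:sb\in S_t\}$.

\begin{Pro}\label{growth}
If $T_F$ is Gromov hyperbolic, then $\liminf_{t\to\infty}A\,r(t)^2/t>0$.
\end{Pro}

\begin{proof}
Suppose that $A\,r(t_j)^2/t_j\to0$ for a sequence $t_j\to\infty$. We pass to subsequences without further mention.

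\emph{Step 1. Rescaling.} By John's theorem there are linear maps $U_j$ such that $U_j^{-1}S_{t_j}$ lies between the balls of radii $1$ and $\sqrt m$ about $0$. Put
$$F_j=t_j^{-1}F\circ U_j,\qquad T_j=T_{F_j},\qquad b_j=U_j^{-1}b/|U_j^{-1}b|.$$
The map $(z_0,z)\mapsto(t_jz_0,U_jz)$ is a linear isomorphism $T_j\to T_F$. We use it to pull back $\mu,\Gamma,G,\lambda,X$, and we mark the resulting objects with the index $j$. Since $r(t_j)|U_j^{-1}b|\ge1$, the pair $(F_j,b_j)$ satisfies \eqref{A} with the constant $A_j=A\,r(t_j)^2/t_j$, which tends to $0$.

The epigraphs of the $F_j$ contain $\{|x|<1,\ x_0>|x|\}$ and lie in $\{x_0>0\}$. They converge to a convex domain $C_\infty$. A line in $C_\infty$ would be parallel to $\{x_0=0\}$, and its translate through $(\frac12,0)$ would contradict the bound on $U_j^{-1}S_{t_j}$. So $T_\infty=T_{C_\infty}$ is hyperbolic, and Section~\ref{kobayashi} applies to $T_j\to T_\infty$.

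We have $d(\mu_j(p,p'),p)\le d(p,p')$. Hence we may assume that $\mu_j$, $\Gamma_j$ and $G_j$ converge locally uniformly, and that $b_j\to b_\infty$. By Lemma~\ref{schwarz}, the limit $G_\infty$ satisfies
$$\re\big(-G_\infty(u,u)+2i\zeta\,G_\infty(u,b_\infty)+\zeta^2G_\infty(b_\infty,b_\infty)\big)\le0$$
on $\HH\times i\R^m$, for all real $u$ and all $\zeta\in\C$. This forces first $G_\infty(b_\infty,b_\infty)=0$ and then $G_\infty(u,b_\infty)=0$ there. The set $\HH\times i\R^m$ is a uniqueness set for holomorphic functions on $T_\infty$. Therefore
\begin{equation}\label{flat}
G_\infty(b_\infty,\cdot)\equiv0\quad\text{on }T_\infty.
\end{equation}

\emph{Step 2. The $z_0$-component of $X$.} Let $p_0=(1,0)\in T_j$. By Lemma~\ref{radial}(1) and (2), the vector fields $Y_j=\lambda_j(p_0)X_j$ are locally uniformly bounded on $T_\infty$. So we may assume that they converge. Let $N_j=dz_0(Y_j)$. By \eqref{dX}, $\partial_{b_j}N_j=G_j(b_j,Y_j)$. By \eqref{flat}, $\lim N_j$ is invariant under translation by $iyb_\infty$, $y\in\R$.

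Translation by $iyb_j$ is an isometry of $T_j$. Hence for each $R>0$ there is a constant $M(R)$, \emph{independent of $y$}, with the following property. For each $y\in\R$ and all large $j$,
\begin{equation}\label{N}
|N_j|\le M(R)\quad\text{on the ball of radius $R$ about }p_0+iyb_j\text{ in }T_j.
\end{equation}

\emph{Step 3. The shape of the trajectories.} The curves $\gamma_y(t)=(t,iyb_j)$, $t>0$, are geodesics of $T_j$, because $z_0$ maps $T_j$ into $\HH$. We claim that for every $L\geq1$,
\begin{equation}\label{far}
d\big(\gamma_y(L),\gamma_0((0,\infty))\big)\to\infty\quad\text{as }|y|\to\infty,\text{ uniformly in }j.
\end{equation}
To see this, choose $s$ with $|s|\le\sqrt m$ and $F_j(sb_j)=1$. Let $a$ be a subgradient of $F_j$ at $sb_j$, and put $a_0=s\,a\cdot b_j-1$. Then $a_0\ge0$, since $F_j(0)=0$. The function $h=z_0-a\cdot z+a_0$ maps $T_j$ into $\HH$, and it is real on $\gamma_0$. At $\gamma_y(L)$ we have
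$$\frac{|\im h|}{\re h}=\frac{|y|(1+a_0)}{|s|(L+a_0)}\ge\frac{|y|}{\sqrt m\,L}.$$
This proves \eqref{far}. By translation, the same holds with $\gamma_0$ and $\gamma_y$ exchanged.

Let $c$ be the trajectory of $X_j$ starting at $p=\gamma_y(1)$. It tends to $\gamma_0(1/t_j)$. Consider the quadrilateral formed by $c$, the arcs $\gamma_0([1/t_j,t])$ and $\gamma_y([1,t])$, and a geodesic from $\gamma_0(t)$ to $\gamma_y(t)$. For fixed $j$ and $y$, the last side has bounded length and leaves every compact set as $t\to\infty$.

All the $T_j$ are isometric to $T_F$, and $c$ is a quasi-geodesic with uniform constants. By thinness of quadrilaterals, there is a constant $R_0$, independent of $j$ and $y$, such that:
\begin{itemize}
\item each point of $\gamma_y([1,\infty))$ is within $R_0$ of $c\cup\gamma_0$;
\item each point of $\gamma_0([1/t_j,\infty))$ is within $R_0$ of $c\cup\gamma_y$.
\end{itemize}
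Put $L=2\exp(2R_0)$. By \eqref{far}, for large $y$ and $t_j>1$ there are points $p'=c(s')$ and $p''$ on $c$ with
$$d(p',\gamma_y(L))\le R_0,\qquad d(p'',p_0)\le R_0.$$

\emph{Step 4. Conclusion.} The first of these inequalities gives
\begin{equation}\label{up}
\re z_0(p')\ge L\exp(-2R_0)=2,\qquad\text{whereas }z_0(p)=1.
\end{equation}
By the second inequality and Lemma~\ref{radial},
$$\log\frac{\lambda_j(p_0)}{\lambda_j(p)}\ge\frac{d(p,p_0)-R_0}{c_0}-2R_0.$$
By \eqref{far}, it follows that $\lambda_j(p)\le\eta(y)\lambda_j(p_0)\le\eta(y)$, where $\eta(y)$ is independent of $j$ and tends to $0$ as $y\to\infty$.

Next, $d(p,p')\le R_1:=R_0+\frac12\log L$. By Lemma~\ref{radial}, $\lambda_j(p')\le\exp(2R_1)\lambda_j(p)$, and $c([0,s'])$ lies in the ball of radius $R=2c_0R_1+1$ about $p$. Since $\lambda_j(p')\ge1-\exp(-s')$, we get $s'\le2\exp(2R_1)\lambda_j(p)$ when $y$ is large. Along $c$ the derivative of $z_0$ is $N_j/\lambda_j(p_0)$. Thus \eqref{N} gives, for large $j$,
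$$|z_0(p')-z_0(p)|\le\frac{s'M(R)}{\lambda_j(p_0)}\le2\exp(2R_1)\,M(R)\,\eta(y).$$
Choose $y$ so large that the right side is less than $1$, and then choose $j$ large. This contradicts \eqref{up}.
\end{proof}

\section{Proof of Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{tubes}}
Let $\varphi\colon D\to D'$ be a biholomorphism onto a convex domain containing no real line. Then $D$ is hyperbolic, so it contains no complex line. Suppose that $K(D)$ is not symmetric. For $z\in D$, the real line $z+i\R v_0$ lies in $D$. By Proposition~\ref{affine}, $\varphi$ is affine on this line. Being injective, $\varphi$ maps it onto a real line in $D'$, a contradiction.

Conversely, let $\Omega$ be a symmetric cone of dimension $k\le n$. The Cayley transform maps $T_\Omega$ onto the unit ball of the spectral norm \cite[Chapter X]{FK94}. Hence the product of $T_\Omega$ with a polydisc of dimension $n-k$ has a bounded convex model. Its cone of half-planes is $\overline\Omega\times\{0\}$.

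The corollary follows, since $K(T_C)$ is the recession cone of $C$. \qed

\subsection{Proof of Theorem~\ref{counter}}
After a real affine change of coordinates we may assume that
$$F(x)=2|x|^2+f(x),\qquad f(0)=0,\quad\nabla f(0)=0,\quad\|D^2f\|\le\tfrac1{30}.$$

\emph{The bounded convex model.} In the coordinates $(w,z)$, where $w=z_0-\sum_kz_k^2+1$, the tube becomes
$$S=\{\re w>P(z)\},\qquad P(z)=|z|^2+f(\re z)+1\ge\tfrac{59}{60}|z|^2+1.$$
The map
\begin{equation}\label{psi}
\psi(w,z)=\big(w^{-2/3},\ z/w\big)
\end{equation}
is a biholomorphism of $\HH\times\C^m$ onto the convex set $\mathcal U=\{|\arg W|<\pi/3\}\times\C^m$. The domain $D'=\psi(S)$ is bounded, because $|w|>P(z)$ on $S$. The $C^2$ function $\varrho=(P-\re w)\circ\psi^{-1}$ on $\mathcal U$ is negative exactly on $D'$.

Let $E$ be the set of pairs in $D'\times D'$ whose connecting segment lies in $D'$. It is open and nonempty. Suppose that a pair in $D'\times D'$ is a limit of pairs in $E$. Its segment lies in $\mathcal U$, and $\varrho\le0$ on it. At a zero of $\varrho$ on this segment, the first derivative along the segment would vanish and the second would be nonpositive. Lemma~\ref{hessian} below rules this out. So $E$ is also closed in the connected set $D'\times D'$, and $D'$ is convex.

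\emph{Gromov hyperbolicity.} Let $C$ be the epigraph of $F$, with coordinates $h=x_0-F(x)>0$ and $x$. Fix a point $(h,x)$. The affine map
$$(x_0',x')\mapsto\big(F(x)+\sqrt h\,\nabla F(x)\cdot x'+hx_0',\ x+\sqrt h\,x'\big)$$
sends $(1,0)$ to this point. The preimage of $C$ lies between $\{x_0'>3|x'|^2\}$ and $\{x_0'>|x'|^2\}$. The Hilbert metric is affinely invariant and monotone under inclusion. Hence it is bi-Lipschitz equivalent to $dh^2/h^2+|dx|^2/h$, which is a complete metric of constant negative curvature. So it is Gromov hyperbolic. As $C$ is unbounded, $T_F$ is Gromov hyperbolic by \cite[Theorem 1.9]{Z20}.

\emph{Comparison with the ball.} Suppose that $\Theta$ is a biholomorphism of $T_F$ onto the Siegel model $\{\re w>|u|^2\}$ of the ball. For $z\in\C^m$ with $\re z=x$, put $\gamma_z(t)=(F(x)+t,z)$, $t\in\HH$. This is a complex geodesic, since it has the left inverse
$$(z_0',z')\mapsto z_0'-F(x)-\nabla F(x)\cdot(z'-z).$$
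For any $z$ and $z'$, the distance $d(\gamma_z(t),\gamma_{z'}(t))$ stays bounded as $t\to+\infty$. So all the rays $\Theta\circ\gamma_z$ end at one boundary point of the ball, and we may take it to be the point at infinity. The complex geodesics ending there are the maps $t\mapsto(|u|^2+\kappa t+i\nu,u)$ with $\kappa>0$ and $\nu\in\R$. It follows that
$$\Theta(z_0,z)=\big(\kappa(z)z_0+k(z),\ u(z)\big),\qquad\kappa(z)F(x)+\re k(z)=|u(z)|^2,$$
where $\kappa$, $k$ and $u$ are entire. Being real valued, $\kappa$ is constant. Taking complex Hessians, we find
$$\tfrac\kappa4\,D^2F(x)(b,\bar b)=|du(z)b|^2,\qquad b\in\C^m.$$
So $du$ is bounded, and it is constant by Liouville's theorem. Hence $D^2F$ is constant. \qed

\subsection{Proof of Theorem~\ref{necessary}}
Let $x^*$ be a point at which $F$ has a second order Taylor expansion. Such points exist by Alexandrov's theorem. After a real affine change of coordinates, $x^*=0$ and $F\ge F(0)=0$. For each $b\ne0$, \eqref{A} holds with $A=\frac12D^2F(0)(b,b)$. Proposition~\ref{growth} shows that $A>0$, which is (2).

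The proposition also shows that $r(t)\ge c\sqrt t$ for some $c>0$ and all large $t$. Thus $F(sb)=O(s^2)$ as $s\to\pm\infty$. Applying this to the vectors $b$ of a basis and using convexity, we obtain (1).

If $F$ is a polynomial, then by (1) and (2) it is quadratic with positive definite Hessian. In that case we may take $f=0$ in the preceding subsection, and $S$ is a Siegel model of the ball. \qed

\section{Appendix}\label{appendix}

We keep the notation $f$, $P$, $\psi$, $\mathcal U$, $\varrho$ from the proof of Theorem~\ref{counter}.

\begin{Lem}\label{hessian}
Suppose that $\varrho$ and its first derivative along a real line both vanish at a point of $\mathcal U$. Then the second derivative of $\varrho$ along that line is positive at this point.
\end{Lem}

\begin{proof}
Pull the line back by $\psi$. We obtain a curve through a point $(w,z)$, with velocity $v=(a,b)\ne0$ and acceleration $-\Gamma(v,v)$, where $\Gamma=d\psi^{-1}d^2\psi$. Put $\alpha=a/w$. From \eqref{psi} one computes
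$$\Gamma(v,v)=\big(-\tfrac53\,a\alpha,\ -2\alpha b+\tfrac13\,\alpha^2z\big).$$
Let $\langle\,,\rangle$ be the Hermitian product on $\C^m$, linear in the first variable. Put $\tilde z=z+\frac12\nabla f(\re z)$ and $\beta=\langle b,\tilde z\rangle$, so that $dP(b)=2\re\beta$. The second derivative in question is
$$H=D^2P(b,b)+4\re(\alpha\beta)-\tfrac23\re\big(\langle z,\tilde z\rangle\alpha^2\big)-\tfrac53\re(a\alpha).$$

Write $\alpha=\alpha_1+i\alpha_2$ and $\beta=\beta_1+i\beta_2$. The hypotheses say that $\re w=P$ and $\re a=2\beta_1$. Since $a\bar\alpha=w|\alpha|^2$, they give
$$\re(a\alpha)=2\alpha_1\re a-\re(a\bar\alpha)=4\alpha_1\beta_1-P|\alpha|^2.$$
Therefore
\begin{equation}\label{H}
H=D^2P(b,b)+\tfrac53P|\alpha|^2-\tfrac83\alpha_1\beta_1-4\alpha_2\beta_2-\tfrac23\re\big(\langle z,\tilde z\rangle\alpha^2\big).
\end{equation}

Let $H_0$ be the right side of \eqref{H} with $f$ replaced by $0$, and with $z$, $\alpha$, $b$ unchanged. Put $r=|z|$ and $s_k=r\alpha_k$. Write $\langle b,z\rangle=r(t_1+it_2)$ with $t_1^2+t_2^2\le|b|^2$. Then
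\begin{align*}
H_0={}&\tfrac53|\alpha|^2+2\big(|b|^2-t_1^2-t_2^2\big)\\
&+\big(2t_1^2-\tfrac83s_1t_1+s_1^2\big)+\big(2t_2^2-4s_2t_2+\tfrac73s_2^2\big).
\end{align*}
Each of the two binary forms is at least $\frac3{40}(s_k^2+t_k^2)$, because
$$\tfrac{77}{40}\cdot\tfrac{37}{40}>\tfrac{16}9\qquad\text{and}\qquad\tfrac{77}{40}\cdot\tfrac{271}{120}>4.$$
Hence $H_0\ge\frac53|\alpha|^2+\frac3{40}\big(|b|^2+r^2|\alpha|^2\big)$.

With $\eps=\frac1{30}$ we have $\|D^2f\|\le\eps$, $|f|\le\eps r^2/2$ and $|\tilde z-z|\le\eps r/2$. Comparing term by term in \eqref{H}, we get
\begin{align*}
|H-H_0|&\le\eps\big(|b|^2+\tfrac56r^2|\alpha|^2+2r|\alpha||b|+\tfrac13r^2|\alpha|^2\big)\\
&\le\tfrac{13}{180}\big(|b|^2+r^2|\alpha|^2\big).
\end{align*}
Since $\frac3{40}-\frac{13}{180}=\frac1{360}$, we conclude that $H\ge\frac53|\alpha|^2+\frac1{360}|b|^2>0$.
\end{proof}

\begin{thebibliography}{KMO70}

\bibitem[A65]{A65} N. I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

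\bibitem[B80]{B80} T. J. Barth, \emph{Convex domains and Kobayashi hyperbolicity}, Proc. Amer. Math. Soc. \textbf{79} (1980), 556--558.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem[FK94]{FK94} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FK15]{FK15} J. E. Forn\ae ss and K.-T. Kim, \emph{Some problems}, in: Complex analysis and geometry, Springer Proc. Math. Stat. \textbf{144}, Springer, 2015.

\bibitem[F89]{F89} S. Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem[K07]{K07} C. Kai, \emph{A characterization of symmetric Siegel domains by convexity of Cayley transform images}, Tohoku Math. J. \textbf{59} (2007), 101--118.

\bibitem[KN02]{KN02} A. Karlsson and G. A. Noskov, \emph{The Hilbert metric and Gromov hyperbolicity}, Enseign. Math. \textbf{48} (2002), 73--89.

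\bibitem[KMO70]{KMO70} W. Kaup, Y. Matsushima and T. Ochiai, \emph{On the automorphisms and equivalences of generalized Siegel domains}, Amer. J. Math. \textbf{92} (1970), 475--498.

\bibitem[KMS]{KMS} S.-Y. Kim, N. Mok and A. Seo, \emph{Proper holomorphic maps between bounded symmetric domains with small rank differences}, arXiv:2307.03390.

\bibitem[KLW]{KLW} L. Kuai, K. Liu and Y. Wu, \emph{Rigidity of complex bounded domains with finite-volume quotients}, arXiv:1801.00459.

\bibitem[MT92]{MT92} N. Mok and I-H. Tsai, \emph{Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\ge2$}, J. Reine Angew. Math. \textbf{431} (1992), 91--122.

\bibitem[PZ18]{PZ18} P. Pflug and W. Zwonek, \emph{Regularity of complex geodesics and (non)-Gromov hyperbolicity of convex tube domains}, Forum Math. \textbf{30} (2018), 159--170.

\bibitem[RS95]{RS95} K. A. Roper and T. J. Suffridge, \emph{Convex mappings on the unit ball of $\C^n$}, J. Anal. Math. \textbf{65} (1995), 333--347.

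\bibitem[R79]{R79} O. S. Rothaus, \emph{Automorphisms of Siegel domains}, Amer. J. Math. \textbf{101} (1979), 1167--1179.

\bibitem[SV70]{SV70} H. Schneider and M. Vidyasagar, \emph{Cross-positive matrices}, SIAM J. Numer. Anal. \textbf{7} (1970), 508--519.

\bibitem[S70]{S70} T. J. Suffridge, \emph{The principle of subordination applied to functions of several variables}, Pacific J. Math. \textbf{33} (1970), 241--248.

\bibitem[Ts93]{Ts93} I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains}, J. Differential Geom. \textbf{37} (1993), 123--160.

\bibitem[Z16]{Z16} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. \textbf{365} (2016), 1425--1498.

\bibitem[Z20]{Z20} A. Zimmer, \emph{Kobayashi hyperbolic convex domains not biholomorphic to bounded convex domains}, arXiv:2006.07939.

\end{thebibliography}

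\end{document}
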